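\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ldist}{\mathcal{L}_{\mathsf{Dist}}}
\newcommand{\eps}{\varepsilon}

\title{Local Equivalence of Subspace Designs and Random Linear Codes\\ via Symbolwise Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Chen, Dhar, and Zhang (2025) proved that random linear codes and nearly optimal subspace design codes have the same local properties, up to an arbitrarily small loss in rate. Their proof and its later refinements compare both families with a threshold rate defined by a potential function, and rely on the threshold theorem of Levi, Mosheiff, and Shagrithaya.

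We give a short, self-contained proof of both directions that needs no potential function or threshold rate. We move codewords from one code to another by applying a linear map to each symbol. One counting lemma decides when a random code contains an injective image of a given small code under such a map, and its criterion is the subspace design inequality itself. This lemma yields both directions, as well as the existence of the subspace designs needed for the converse. We also recover the formulations in terms of threshold rates, with no loss in parameters.
\end{abstract}

\section{Introduction}

Random linear codes (RLCs) are the usual benchmark for explicit codes. A guarantee first proved for RLCs often needs a new argument before it is known for any explicit family, so it is valuable to have theorems that transfer many guarantees at once. Brakensiek, Chen, Dhar, and Zhang~\cite{BCDZ25} proved such a theorem, and its converse, for subspace design codes. The purpose of this paper is to simplify the proof of this equivalence, which is their first main result. We begin with the two notions that it connects.

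\paragraph{Subspace Designs.}
Subspace designs are due to Guruswami and Xing~\cite{GX13}. In coding terms, they require that a small subspace of codewords rarely lose much dimension when restricted to one coordinate. Guruswami and Kopparty~\cite{GK16} established this for folded Reed--Solomon and univariate multiplicity codes. Chen and Zhang~\cite{CZ25} showed that this property alone gives near-optimal list decoding.

\paragraph{Local Properties of Linear Codes.}
A property is local if its failure is certified by a few codewords, as with list decoding and list recovery. Mosheiff, Resch, Ron-Zewi, Silas, and Wootters~\cite{MRRSW20} began the systematic study of such properties. Levi, Mosheiff, and Shagrithaya~\cite{LMS25} described the certificates by linear constraints at each coordinate, called local profiles. For each profile $\cV$ they found the threshold rate $R_\cV$ at which RLCs begin to contain it. Explicit codes matching RLCs on local properties were obtained in~\cite{BCDZ25} and, by means of expanders, by Jeronimo and Shagrithaya~\cite{JS25}.

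\subsection{Our Results}

An \emph{$s$-folded code} is an $\F_q$-linear subspace $C\subseteq(\F_q^s)^n$, and its rate is $\dim C/(sn)$. The following definitions are those of~\cite{BCDZ25}, with messages identified with codewords.

\begin{definition}[Subspace Designable Code]\label{def:design}
Let $\mu\ge0$. A code $C$ of rate $R$ is \emph{$\mu$-slacked $d$-subspace designable} if every subspace $N\subseteq C$ of dimension at most $d$ satisfies
\[
\sum_{i=1}^n\dim\{c\in N: c_i=0\}\le (R+\mu)\,n\dim N .
\]
It is \emph{$d$-subspace designable} if this holds with right-hand side $Rn\dim N+1$.
\end{definition}

\begin{definition}[Local Profile]\label{def:profile}
A \emph{$b$-local profile} is a tuple $\cV=(V_1,\dots,V_n)$ of subspaces of $\F_q^b$. Write $b$ words of $(\F_q^s)^n$ as the columns of a matrix $M$, and let $M_i$ be the $s\times b$ block at coordinate $i$. We call $M$ a \emph{witness} for $\cV$ if its columns are pairwise distinct and, for every $i$, the rows of $M_i$ lie in $V_i$. A code \emph{contains} $\cV$ if it contains the columns of a witness, and \emph{avoids} $\cV$ otherwise.
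\end{definition}

We assume $b\ge2$ throughout, since for $b=1$ the zero word is a witness for every profile. We give a new proof of the following theorem. Precise forms of its two items appear in the places indicated.

\begin{theorem}[Informal; {\cite[Theorem 1.3]{BCDZ25}}]\label{thm:main}
Fix $q$, $b$ and $R,\eps\in(0,1)$, and let $\cV$ be a $b$-local profile of length $n$.
\begin{itemize}
\item \emph{(Theorem~\ref{thm:forward})} If an RLC of rate $R$ avoids $\cV$ with probability $1-o_n(1)$, then every $\eps$-slacked $b$-subspace designable code of rate at most $R-\eps$ avoids $\cV$.
\item \emph{(Theorem~\ref{thm:converse})} Let $d\ge1$. If all $d$-subspace designable codes of rate $R$ avoid $\cV$, then an RLC of rate $R-\eps$ avoids $\cV$ with probability at least $1-q^{b^2-\eps n}$.
\end{itemize}
\end{theorem}

The precise forms are non-asymptotic, so $q$ and $b$ may also depend on $n$. The statements of the two items in terms of $R_\cV$, namely \cite[Theorems 3.1 and 4.2]{BCDZ25}, are recovered in Theorem~\ref{thm:threshold}. No external result is used in any proof.

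The idea is that a witness remains a witness when we apply an arbitrary linear map to each coordinate, provided its columns stay distinct. Take a witness in a subspace design code and compress each symbol to one field element. We show that a typical RLC contains the outcome of some such compression that is injective on the span of the witness. This proves the first item. The lemma behind it, applied to folded RLCs, proves the second. Table~\ref{tab:compare} compares this with the earlier route.

\begin{table}[ht]
\centering
\begin{tabular}{|p{0.19\textwidth}|p{0.49\textwidth}|p{0.22\textwidth}|}
\hline
Step & Proof in \cite{BCDZ25} & This work\\
\hline
First item & Threshold theorem, and a translation of potential differences into the design inequality & Lemma~\ref{lem:copy}(b)\\
\hline
Designs exist & A separate count of matrices with given block ranks & Lemma~\ref{lem:copy}(a)\\
\hline
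Second item & Both halves of the threshold theorem, and invariance of $R_\cV$ under folding & Lemma~\ref{lem:copy}(a), (b), and Lemma~\ref{lem:universal}\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs. The threshold theorem is imported in \cite{BCDZ25} from \cite{LMS25}.}
\label{tab:compare}
\end{table}

\paragraph{Related Work.}
To our knowledge, all earlier proofs of Theorem~\ref{thm:main} pass through $R_\cV$. The closest works, and what we take from them, are as follows.
\begin{itemize}
\item Goyal, Guruswami, and Hsieh~\cite{GGH26} treat profiles without coordinates and characterize the design property by the potentials of the profiles a code contains. Thus the design property is itself local. As reported in~\cite{YZ26}, Jeronimo and Shagrithaya also showed this. We use this viewpoint in Lemma~\ref{lem:design}.
\item Goyal, Guruswami, Sun, and Wootters~\cite{GGSW26a} rederive the equivalence with a prescribed row span. Their proof still combines a threshold theorem, a translation step, and the random designs of~\cite{BCDZ25}. In~\cite{GGSW26b} they prove a stronger converse, valid for each optimal nested family of designs. We do not reprove that result.
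\item The counting methods in Lemma~\ref{lem:copy} are known. Part (a) is a first moment bound for a worst subobject, as in~\cite{MRRSW20,LMS25}. Part (b) adapts the argument of~\cite{LMS25} that compares the guaranteed number of solutions of a linear system with the expected number of degenerate ones. Using a folded RLC as the design in the converse is an idea of~\cite{BCDZ25}.
\end{itemize}
Our contribution is to run this count on the symbolwise images of a subcode. Its hypothesis is then the definition of a subspace design, so the translation step disappears, and the separate analysis of random designs becomes a special case. The translation returns only in Section~\ref{sec:threshold}, where we match the statements that mention $R_\cV$. We claim no novelty for that calculation, and Theorem~\ref{thm:main} does not depend on it.

\subsection*{Organization}
Section~\ref{sec:prelim} introduces weights and copies. Section~\ref{sec:forward} proves the counting lemma and the first item of Theorem~\ref{thm:main}. Section~\ref{sec:converse} proves the second item. Section~\ref{sec:threshold} derives the threshold formulations.

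\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
All dimensions are over $\F_q$. As in~\cite{LMS25}, an \emph{$s$-folded RLC of rate $R$} is the kernel $C\subseteq(\F_q^s)^n$ of a uniformly random matrix with $m=(1-R)sn$ rows, where $m$ is understood to be an integer. If no folding is mentioned, the RLC has $s=1$. A fixed subspace of dimension $e$ lies in $C$ with probability $q^{-me}$. A space of dimension at most $b$ has at most $q^{b^2}$ subspaces, since each is spanned by $b$ vectors.

\subsection{Weights and Copies}

For a subspace $N\subseteq(\F_q^t)^n$, let $N|_i=\{c_i:c\in N\}$. Define the \emph{weight} of $N$ and, for a nonzero subspace $A$, the \emph{least relative weight} of $A$ by
\[
w(N)=\sum_{i=1}^n\dim N|_i,
\qquad\qquad
\delta(A)=\min_{0\ne N\subseteq A}\frac{w(N)}{n\dim N}.
\]
By rank--nullity, the sum in Definition~\ref{def:design} is $n\dim N-w(N)$. Hence a code of rate $R$ is $\mu$-slacked $d$-subspace designable if and only if
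\begin{equation}\label{eq:design}
\delta(A)\ge1-R-\mu\quad\text{for all its nonzero subspaces $A$ of dimension at most $d$.}
\end{equation}

\begin{definition}[Copy]
A map $\Lambda\colon(\F_q^t)^n\to(\F_q^s)^n$ is \emph{symbolwise} if $\Lambda(c)=(\Lambda_1c_1,\dots,\Lambda_nc_n)$ for some matrices $\Lambda_i\in\F_q^{s\times t}$. If $\Lambda$ is injective on a subspace $A$, we call $\Lambda(A)$ a \emph{copy} of $A$.
\end{definition}

The individual maps $\Lambda_i$ need not be injective.

\begin{fact}\label{fact:copy}
Let $N$ and $A$ be subspaces of $(\F_q^t)^n$.
\begin{itemize}
\item[(i)] The symbolwise maps into $(\F_q^s)^n$ have $q^{sw(N)}$ distinct restrictions to $N$. A uniformly random one vanishes on $N$ with probability $q^{-sw(N)}$.
\item[(ii)] If $A$ contains a profile $\cV$, then so does every copy of $A$.
\end{itemize}
\end{fact}

\begin{proof}
(i) Restricting $\Lambda$ to $N$ amounts to restricting each $\Lambda_i$ to $N|_i$. For uniform $\Lambda$, these restrictions are independent uniform linear maps $N|_i\to\F_q^s$.

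(ii) Let $M$ be a witness in $A$. The rows of $\Lambda_iM_i$ are linear combinations of those of $M_i$, so they lie in $V_i$. The columns of $\Lambda M$ are distinct because $\Lambda$ is injective on $A$.
\end{proof}

\section{RLCs Contain the Local Profiles of Subspace Designable Codes}\label{sec:forward}

We prove the first item of Theorem~\ref{thm:main} in the following contrapositive form.

\begin{theorem}\label{thm:forward}
Let $R\in(0,1)$ and $\mu\ge0$. Suppose that a $b$-local profile $\cV$ is contained in some $\mu$-slacked $b$-subspace designable code of rate at most $R-\mu$.
\begin{itemize}
\item[(1)] For $0\le\eta\le1-R$, an RLC of rate $R+\eta$ contains $\cV$ with probability at least $1-q^{b^2-\eta n}$.
\item[(2)] If $(1-R)n>b^2$, an RLC of rate $R$ contains $\cV$ with probability at least $q^{-b^3-b-1}$.
\end{itemize}
\end{theorem}

Part (1) is the main assertion. Part (2) removes the extra rate $\eta$. Its bound does not depend on $n$, so taking $\mu=\eps$ gives the first item of Theorem~\ref{thm:main} exactly as worded.

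\paragraph{Technical Overview.}
Let $A$ be the span of a witness. The symbolwise maps that send $A$ into a given code form a linear space, so counting equations shows that there are many. We need one of them to be injective on $A$. The design inequality says that few symbolwise maps kill any given subspace of $A$. For a typical RLC, these are too few to account for all the solutions.

\begin{lemma}\label{lem:copy}
Let $A\subseteq(\F_q^t)^n$ be a nonzero subspace, let $C$ be an $s$-folded RLC of rate $R\in[0,1]$, and let $\eps\ge0$.
\begin{itemize}
\item[(a)] If $\delta(A)\le1-R-\eps$, then $C$ contains a copy of $A$ with probability at most $q^{-\eps sn}$.
\item[(b)] If $\delta(A)\ge1-R+\eps$ and $\dim A\le b$, then $C$ contains a copy of $A$ with probability at least $1-q^{b^2-\eps sn}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=(1-R)sn$ and $a=\dim A$.

(a) Let $N\subseteq A$ attain $\delta(A)$. Every copy of $A$ contains a copy of $N$. By Fact~\ref{fact:copy}(i), $N$ has at most $q^{sw(N)}$ copies in $(\F_q^s)^n$, and each lies in $C$ with probability $q^{-m\dim N}$. The union bound gives $q^{sw(N)-m\dim N}\le q^{-\eps sn}$.

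(b) Call $C$ \emph{bad} if it contains no copy of $A$. Choose a uniformly random symbolwise map $\Lambda$ into $(\F_q^s)^n$, independently of $C$. For each fixed $C$, the condition $\Lambda(A)\subseteq C$ consists of $ma$ homogeneous linear equations in the entries of $\Lambda$. It therefore holds with probability at least $q^{-ma}$.

If $C$ is bad and $\Lambda(A)\subseteq C$, then $N=A\cap\ker\Lambda$ is nonzero. A given $N$ arises with probability at most $q^{-sw(N)}$, by Fact~\ref{fact:copy}(i). For each $\Lambda$ giving this $N$, the space $\Lambda(A)$ has dimension $a-\dim N$, so it lies in $C$ with probability $q^{-m(a-\dim N)}$. Therefore
\[
q^{-ma}\Pr[C\text{ is bad}]
\;\le\;\Pr[C\text{ is bad and }\Lambda(A)\subseteq C]
\;\le\;\sum_{0\ne N\subseteq A}q^{-sw(N)-m(a-\dim N)} .
\]
Multiply by $q^{ma}$. Each of the at most $q^{b^2}$ terms becomes $q^{m\dim N-sw(N)}\le q^{-\eps sn}$.
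\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
(1) Let $A$ be the column span of a witness in the given code. Then $1\le\dim A\le b$, and $\delta(A)\ge1-R$ by \eqref{eq:design}. By Lemma~\ref{lem:copy}(b) with $s=1$, an RLC of rate $R+\eta$ contains a copy of $A$ with probability at least $1-q^{b^2-\eta n}$. This copy contains $\cV$ by Fact~\ref{fact:copy}(ii).

(2) Set aside $b^2+1$ of the parity checks. By (1), the kernel of the others contains a witness with probability at least $1-1/q\ge1/q$. A fixed witness passes the checks set aside with probability at least $q^{-b(b^2+1)}$.
\end{proof}

\begin{remark}[Other random models]
Lemma~\ref{lem:copy} uses only that $C$ has codimension at most $m$ and contains a fixed $e$-dimensional space with probability at most $q^{-me}$. Both hold for a uniformly random subspace of dimension $Rsn$. For the image of a random generator matrix, (a) is unchanged. The failure probability in (b) grows by at most $q^{-m}$, which bounds the probability that this matrix lacks full rank.
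\end{remark}

\section{RLCs Avoid the Local Profiles That All Subspace Designable Codes Avoid}\label{sec:converse}

We now prove the second item of Theorem~\ref{thm:main}. The block length $n$ is arbitrary and stays fixed.

\begin{theorem}\label{thm:converse}
Let $d\ge1$ and $0<\eps\le R<1$, and let $\cV$ be a $b$-local profile. Suppose that, for infinitely many $s$ with $Rsn\in\mathbb Z$, all $s$-folded $d$-subspace designable codes of rate $R$ avoid $\cV$. Then an RLC of rate $R-\eps$ contains $\cV$ with probability at most $q^{b^2-\eps n}$.
\end{theorem}

\paragraph{Technical Overview.}
As $s$ grows, both error bounds in Lemma~\ref{lem:copy} tend to zero. A highly folded RLC thus acquires a copy of any fixed code with $\delta>1-R$, and no copy of any fixed code with $\delta<1-R$. The second fact already makes it a subspace design. To finish, we observe that containing $\cV$ means containing a copy of one of at most $q^{b^2}$ fixed codes.

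\begin{lemma}\label{lem:design}
Let $d\ge1$ and $R\in(0,1)$, and let $A\subseteq(\F_q^t)^n$ be nonzero with $\delta(A)>1-R$. For all large $s$ with $Rsn\in\mathbb Z$, some $s$-folded $0$-slacked $d$-subspace designable code of rate $R$ contains a copy of $A$.
\end{lemma}

\begin{proof}
Let $\cB$ be the set of nonzero subspaces $B\subseteq(\F_q^d)^n$ with $\delta(B)<1-R$. This set is finite and does not depend on $s$. By Lemma~\ref{lem:copy}, with probability tending to $1$ as $s\to\infty$, an $s$-folded RLC of rate $R$ contains a copy of $A$ and no copy of any member of $\cB$. Fix such an outcome. Its dimension is at least $Rsn$, so for large $s$ it has a subcode $C$ of dimension exactly $Rsn$ that still contains a copy of $A$.

Let $N\subseteq C$ with $1\le\dim N\le d$. Embed each $N|_i$ linearly in $\F_q^d$. This identifies $N$ with a subspace $B\subseteq(\F_q^d)^n$ having $\delta(B)=\delta(N)$, and left inverses of the embeddings show that $N$ is a copy of $B$. Hence $B\notin\cB$, that is, $\delta(N)\ge1-R$. So $C$ satisfies \eqref{eq:design} with $\mu=0$.
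\end{proof}

Let $\Ldist$ be the set of subspaces of $\F_q^b$ on which no two coordinates are identically equal. A matrix with $b$ columns has distinct columns exactly when its row span is in $\Ldist$. Given $\cV$, put
\[
\cU=\Bigl\{U\in\Ldist: U=\sum_{i=1}^n(V_i\cap U)\Bigr\}.
\]
For $U\in\cU$, choose a matrix $G^U$ with $n$ blocks of size $b\times b$ such that the rows of the block $G^U_i$ span $V_i\cap U$. Then $G^U$ has row span $U$ and is a witness for $\cV$. Let $A_U\subseteq(\F_q^b)^n$ be its column span, a nonzero space of dimension at most $b$.

\begin{lemma}\label{lem:universal}
A code contains $\cV$ if and only if it contains a copy of $A_U$ for some $U\in\cU$.
\end{lemma}

\begin{proof}
Every copy of $A_U$ contains $\cV$ by Fact~\ref{fact:copy}(ii). Conversely, let $M$ be a witness in the code, with row span $U$. The rows of $M_i$ lie in $V_i\cap U$. Hence $U\in\cU$, and $M_i=\Lambda_iG^U_i$ for some matrices $\Lambda_i$. The symbolwise map $\Lambda$ sends $A_U$ onto the column span of $M$. Both spaces have dimension $\dim U$, so $\Lambda$ is injective on $A_U$.
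\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
A $0$-slacked $d$-subspace designable code is $d$-subspace designable. By Lemmas~\ref{lem:design} and~\ref{lem:universal}, the hypothesis therefore forces
\begin{equation}\label{eq:light}
\delta(A_U)\le1-R\quad\text{for every }U\in\cU .
\end{equation}
By Lemma~\ref{lem:copy}(a) with $s=1$, an RLC of rate $R-\eps$ contains a copy of a given $A_U$ with probability at most $q^{-\eps n}$. Lemma~\ref{lem:universal} and a union bound over the at most $q^{b^2}$ members of $\cU$ give the result.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Recovering the Threshold Formulations}\label{sec:threshold}

For a subspace $U\subseteq\F_q^b$, the potential and the threshold rate of~\cite{LMS25} are
\begin{align*}
\Phi(U,R)&=\sum_{i=1}^n\dim(V_i\cap U)-(1-R)\,n\dim U,\\
R_\cV&=\max\bigl\{R\in[0,1]:\text{every }U\in\Ldist\text{ has a subspace }W\subsetneq U\text{ with }\Phi(U,R)\le\Phi(W,R)\bigr\}.
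\end{align*}

\begin{theorem}\label{thm:threshold}
Let $\cV$ be a $b$-local profile.
\begin{itemize}
\item[(1)] Every $\mu$-slacked $b$-subspace designable code of rate $R<R_\cV-\mu$ avoids $\cV$.
\item[(2)] Under the hypothesis of Theorem~\ref{thm:converse}, $R_\cV\ge R$.
\end{itemize}
\end{theorem}

These statements imply \cite[Theorem 3.1]{BCDZ25}, which assumes $R\le R_\cV-\mu-1/n$, and \cite[Theorem 4.2]{BCDZ25}, which concludes $R_\cV\ge R-(b^2+1)/n$. The strict inequality in (1) also appears in~\cite{GGSW26b}. We only need to express $R_\cV$ in our notation. The dimension count that does so is the one underlying \cite{BCDZ25,GGH26,GGSW26a}.

\begin{proposition}\label{prop:dictionary}
We have $R_\cV=1-\max_{U\in\cU}\delta(A_U)$, where an empty maximum is $0$.
\end{proposition}

\begin{proof}
Solving $\Phi(U,R)\le\Phi(W,R)$ for $R$ gives
\[
1-R_\cV=\max_{U\in\Ldist}\ \min_{W\subsetneq U}\
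\frac{\sum_{i=1}^n\bigl(\dim(V_i\cap U)-\dim(V_i\cap W)\bigr)}{n(\dim U-\dim W)},
\]
where each ratio lies in $[0,1]$. If $U\notin\cU$, the choice $W=\sum_i(V_i\cap U)$ makes the minimum $0$.

If $U\in\cU$, then $\ker G^U=U^\perp$. So $W\mapsto N=G^U(W^\perp)$ is a bijection from the proper subspaces of $U$ to the nonzero subspaces of $A_U$, and $\dim N=\dim U-\dim W$. Since $\ker G^U_i=(V_i\cap U)^\perp$,
\[
\dim N|_i=\dim W^\perp-\dim\bigl(W+(V_i\cap U)\bigr)^\perp=\dim(V_i\cap U)-\dim(V_i\cap W).
\]
The ratio is thus $w(N)/(n\dim N)$, and its minimum is $\delta(A_U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(1) If the code contains $\cV$, then by Lemma~\ref{lem:universal} it contains a copy $A'$ of some $A_U$. Symbolwise maps do not increase weights, so $\delta(A_U)\ge\delta(A')\ge1-R-\mu$ by \eqref{eq:design}. Proposition~\ref{prop:dictionary} gives $R_\cV\le R+\mu$, a contradiction.

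(2) Combine \eqref{eq:light} with Proposition~\ref{prop:dictionary}.
\end{proof}

\begin{thebibliography}{MRRSW20}

\bibitem[BCDZ25]{BCDZ25}
J.~Brakensiek, Y.~Chen, M.~Dhar, and Z.~Zhang.
From random to explicit via subspace designs with applications to local properties and matroids.
arXiv:2510.13777, 2025.

\bibitem[CZ25]{CZ25}
Y.~Chen and Z.~Zhang.
Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds.
In \emph{STOC}, 2025.

\bibitem[GGH26]{GGH26}
R.~Goyal, V.~Guruswami, and J.-T.~Hsieh.
Explicit constant-alphabet subspace design codes.
arXiv:2604.15218, 2026.

\bibitem[GGSW26a]{GGSW26a}
R.~Goyal, V.~Guruswami, Y.~Sun, and M.~Wootters.
Locality of curve-decoding and improved proximity gaps.
arXiv:2607.08516, 2026.

\bibitem[GGSW26b]{GGSW26b}
R.~Goyal, V.~Guruswami, Y.~Sun, and M.~Wootters.
Improved LCL equivalences and curve decoding alphabet sizes.
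arXiv:2610.38862, 2026.

\bibitem[GK16]{GK16}
V.~Guruswami and S.~Kopparty.
Explicit subspace designs.
\emph{Combinatorica}, 36(2):161--185, 2016.

\bibitem[GX13]{GX13}
V.~Guruswami and C.~Xing.
List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound.
In \emph{STOC}, 2013.

\bibitem[JS25]{JS25}
F.~G.~Jeronimo and N.~Shagrithaya.
Probabilistic guarantees to explicit constructions: local properties of linear codes.
arXiv:2510.06185, 2025.

\bibitem[LMS25]{LMS25}
M.~Levi, J.~Mosheiff, and N.~Shagrithaya.
Random Reed--Solomon codes and random linear codes are locally equivalent.
In \emph{FOCS}, 2025. arXiv:2406.02238.

\bibitem[MRRSW20]{MRRSW20}
J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas, and M.~Wootters.
LDPC codes achieve list decoding capacity.
In \emph{FOCS}, 2020. arXiv:1909.06430.

\bibitem[YZ26]{YZ26}
C.~Yuan and R.~Zhu.
Thresholds for local coordinate-wise linear properties of random one-point AG codes.
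arXiv:2610.12019, 2026.

\end{thebibliography}

\end{document}
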